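\documentclass[letterpaper, oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\extS}[1]{\widetilde{\Sym_{#1}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Ann}{Ann}

\title[Chamber posets and the Kazhdan-Lusztig order]{Chamber posets and the Kazhdan-Lusztig order on left cells of finite and affine symmetric groups}
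\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Left cells of finite and affine symmetric groups are classified by the Robinson-Schensted correspondence and its affine analogs. It is a long-standing problem to find a similar description of the partial order on these cells, which for $\Sym_d$ is the inclusion order on primitive ideals of $\cU(\mathfrak{sl}_d)$. We show that this order can simulate any existentially quantified Boolean formula. It follows that comparing two left cells is NP-hard. It also follows, with no complexity assumption, that any criterion for the order by numerical inequalities needs at least $2^{d^c}$ statistics for some $c>0$. The proof rests on an exact rule for the order on certain families of cells attached to wiring diagrams, stated in terms of $P$-partitions of posets of chambers.
\end{abstract}

\setcounter{tocdepth}{1}
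\maketitle
\renewcommand\contentsname{}
\tableofcontents

\section{Introduction}

Kazhdan and Lusztig \cite{kl79} attached to every Coxeter group a preorder $\leq_L$, which records the left ideals of the Hecke algebra that are spanned by canonical basis elements. Its equivalence classes are the left cells. To know the preorder one needs to know two things, namely the cells and the partial order between them. For a Weyl group, the work of Joseph \cite{jos79} and Vogan \cite{vog80}, together with the Kazhdan-Lusztig conjecture, identifies the resulting poset with the poset of primitive ideals having a fixed regular integral central character.

In type $A$ the cells are very well understood. For the symmetric group they are the fibers of the Robinson-Schensted recording tableau. For the affine symmetric group Shi \cite{shi86} labeled them by tabloids, and this label is computed by the affine matrix-ball construction of Chmutov, Pylyavskyy, and Yudovina \cite{cpy18}. Kim and Pylyavskyy \cite{kp20} proved Blasiak's conjecture that sign insertion also classifies the left cells in each two-sided cell, and Huang and Zhang \cite{hz26} recently gave a further parametrization. The order on two-sided cells is also known: it is the dominance order \cite{shi96}.

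The order on left cells has resisted such a description. Blasiak, whose work on catabolism studies subquotients defined by this order, points out that it is unknown even for the finite symmetric group \cite[\S 3.4]{bla11}. On standard tableaux it lies between the order induced by the weak order and the \emph{chain order}, which compares the shapes of the restrictions of two tableaux to all intervals; see Melnikov \cite{mel04} and Ta\c{s}k{\i}n \cite{tas06}. The two bounds agree on tableaux with two columns \cite{mel05}, but not in general. One would like an efficient rule that decides from two tableaux, or two tabloids, whether their cells are comparable.

In this paper we prove that no such rule exists unless $\mathrm{P}=\mathrm{NP}$. Our main result (Theorem \ref{thm:main}) says that any relation defined by an existentially quantified Boolean formula appears inside the left order of a symmetric group of polynomial size. Thus comparing left cells of finite or affine symmetric groups is NP-hard, and so is deciding inclusion of primitive ideals in type $A$. The theorem also has an unconditional consequence. The dominance, Bruhat, and chain orders are each tested by comparing polynomially many statistics. For the left order of $\Sym_d$ at least $2^{d^c}$ statistics are needed, no matter how they are defined.

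The proof goes through a positive result. A wiring diagram determines a family of left cells, indexed by monomials in its chamber minors. When the exponents are large compared to their differences, we describe the order on this family exactly (Theorem \ref{thm:rule}). Two monomials determine an integer function on the chambers, and one cell lies below the other if and only if this function is a sum of $P$-partitions of certain overlapping posets, which we call chamber posets. Each poset alone imposes only simple inequalities. The difficulty comes from the overlaps, and we arrange these to encode a formula.

We rely on several earlier ideas. The passage between Kazhdan-Lusztig bases and dual canonical bases comes from \cite{zel85, blm90, du92, bru06, ska08}. That monomials in chamber minors are dual canonical is a theorem of Caldero \cite{cal03}. The ideals of chamber posets are the regions bounded by the rigorous paths of Gleizer and Postnikov \cite{gp00}. Genz, Koshevoy, and Schumann \cite{gks20, gks21} studied the lattice formed by these paths and related it to crystal operators and cluster potentials. Our encoding of satisfiability starts from Karp's reduction to the clique problem \cite{kar72}.

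Section \ref{sec:not} fixes notation, and Section \ref{sec:main} recalls the left order and states the main theorem. In Section \ref{sec:dual} we translate the order into a question about derivatives of polynomials. Section \ref{sec:wiring} defines chamber posets and establishes the rule mentioned above. We prove the main theorem in Section \ref{sec:proof} and draw its consequences in Section \ref{sec:cor}.

\section{Notations and Definitions} \label{sec:not}

Let $\bN=\{0,1,2,\ldots\}$. We denote intervals of integers by $[a,b]$ and abbreviate $[1,a]$ to $[a]$. The symmetric difference of two sets is $A\sd B$, and $\one_R$ is the indicator function of a set $R$. For an integer function $h$ on a finite set we put $|h|=\sum_A |h(A)|$. An element of a basis \emph{occurs} in a vector if its coefficient there is nonzero.

An \emph{ideal} of a finite poset $P$ is a subset closed under going down. A \emph{$P$-partition} is a weakly order-reversing map $P\to\bN$. Equivalently, it is a sum of indicator functions of nonempty ideals. If $P$ is a subset of a larger set, we extend $P$-partitions by zero.

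A \emph{literal} is a Boolean variable or its negation, a \emph{clause} is a nonempty disjunction of literals, and a \emph{formula} is a nonempty conjunction of clauses. The size of a formula is the number of occurrences of literals in it. Elements of the symmetric group $\Sym_d$ are written in one-line notation, also when they are the input or output of an algorithm. The extended affine symmetric group is denoted by $\extS{d}$.

\section{The left order and the main theorem} \label{sec:main}

For $w\in\Sym_d$ let $C_w=\sum_{u\leq w}P_{u,w}(1)\,u\in\bC[\Sym_d]$, where $P_{u,w}$ is the Kazhdan-Lusztig polynomial. The structure constants of the Kazhdan-Lusztig basis of the Hecke algebra have nonnegative coefficients \cite{lus85}. Hence the basis $\{C_w\}$ has nonnegative structure constants, and the preorder of \cite{kl79} is given by
\[ v\leq_L w \quad\Longleftrightarrow\quad C_v \textnormal{ occurs in } C_uC_w \textnormal{ for some } u\in \Sym_d.\]
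We call it the left order. The identity is its largest element.

We need two standard facts. First, let $\delta_k(w)$ be the largest size of a union of $k$ decreasing subsequences of $w$. By Greene's theorem and the description of the two-sided order by dominance (see \cite{gec06}),
\begin{equation}\label{eq:dom}
v\leq_L w \quad\Longrightarrow\quad \delta_k(v)\geq \delta_k(w) \textnormal{ for all } k.
\end{equation}
Second, the left order of a Coxeter group restricts to the left order of each standard parabolic subgroup \cite[Chapter 9]{lus03}. The same holds for $\Sym_d\subset\extS{d}$, because conjugation by an element of length zero permutes the simple reflections.

Our main result is the following.

\begin{thm}\label{thm:main}
Let $\Phi$ be a formula whose variables are divided into three lists $\xi,\eta,\zeta$, any of which may be empty. Then there exist an integer $d$ and permutations $v_\alpha,w_\beta\in\Sym_d$, indexed by the truth assignments $\alpha$ to $\xi$ and $\beta$ to $\eta$, such that
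\[ v_\alpha\leq_L w_\beta \quad\Longleftrightarrow\quad (\alpha,\beta) \textnormal{ extends to an assignment satisfying } \Phi.\]
The integer $d$ is bounded by a polynomial in the size of $\Phi$. Moreover, $v_\alpha$ can be computed from $(\Phi,\alpha)$, and $w_\beta$ from $(\Phi,\beta)$, in polynomial time.
\end{thm}

\section{The left order and dual canonical bases}\label{sec:dual}

\subsection{Matrices and permutations}
Fix $n\geq 2$. Let $M$ be an $n\times n$ matrix over $\bN$ with row sums $\rho=(\rho_1,\ldots,\rho_n)$, column sums $\gamma=(\gamma_1,\ldots,\gamma_n)$, and total sum $d$. Cut $[d]$ into consecutive blocks of sizes $\rho_1,\ldots,\rho_n$, and let $\Sym_\rho$ be the corresponding Young subgroup. Do the same for $\gamma$. The permutations which send exactly $M_{ab}$ elements of the $b$-th block of $\gamma$ into the $a$-th block of $\rho$, for all $a$ and $b$, form a double coset in $\Sym_\rho\backslash\Sym_d/\Sym_\gamma$. We write $w_M$ for its longest element. This is the element which is decreasing on each block of $\gamma$ and whose inverse is decreasing on each block of $\rho$, so it is easily computed from $M$.

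Let $\bC[x]$ be the polynomial ring in variables $x_{ab}$ for $a,b\in[n]$, and let $x^M=\prod x_{ab}^{M_{ab}}$. We define a basis $\{B_M\}$ of $\bC[x]$ by the unitriangular system
\begin{equation}\label{eq:B}
x^M=\sum_{M'}P_{w_M,w_{M'}}(1)\,B_{M'},
\end{equation}
where $M'$ runs over the matrices with the same row and column sums as $M$. This is the dual canonical basis of $\bC[x]$; see \cite{bru06, ska08}. The enveloping algebra $\cU(\gl_n)$ acts on $\bC[x]$ through the row indices, and its Chevalley generators act by
\[ e_i=\sum_b x_{ib}\frac{\partial}{\partial x_{i+1,b}},\qquad f_i=\sum_b x_{i+1,b}\frac{\partial}{\partial x_{ib}}\qquad (i\in[n-1]).\]
The next lemma is a form of the known relation between cells of Hecke algebras and of Schur algebras \cite{du92}. We prove it in order to fix conventions.

\begin{lem}\label{lem:SW}
Suppose that $M$ and $M'$ have the same column sums. Then $w_M\leq_L w_{M'}$ if and only if $B_{M'}$ occurs in $XB_M$ for some $X\in\cU(\gl_n)$.
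\end{lem}
\begin{proof}
Let $\rho,\rho'$ be the row sums and $\gamma$ the column sums. The polynomials with column degrees $\gamma$ form the space of $\Sym_\gamma$-coinvariants of $(\bC^n)^{\otimes d}$. The standard basis of the $\rho$-weight space of $(\bC^n)^{\otimes d}$ is indexed by the cosets $\Sym_\rho u$, where the $j$-th tensor factor records the block containing $u(j)$. So the dual of this weight space is $\epsilon_\rho\bC[\Sym_d]$, where $\epsilon_\rho$ is the sum of the elements of $\Sym_\rho$. The polynomial $P_{u,w_M}$ depends only on the double coset of $u$. Thus \eqref{eq:B} says that the functional ``coefficient of $B_M$'' is $C_{w_M}$.

By Schur-Weyl duality, the maps from the $\rho$-weight space to the $\rho'$-weight space induced by $\cU(\gl_n)$ are exactly the $\Sym_d$-equivariant ones. Their transposes are the maps $\epsilon_{\rho'}\bC[\Sym_d]\to\epsilon_\rho\bC[\Sym_d]$ given by left multiplication by elements of $\epsilon_\rho\bC[\Sym_d]$. Therefore $B_{M'}$ occurs in some $XB_M$ if and only if $C_{w_M}$ occurs in some $\epsilon_\rho C_uC_{w_{M'}}$.

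The last condition implies $w_M\leq_L w_{M'}$. For the converse, note that $\epsilon_\rho$ belongs to the basis $\{C_w\}$ and that $\epsilon_\rho C_{w_M}$ is a positive multiple of $C_{w_M}$. By positivity, if $C_{w_M}$ occurs in $C_uC_{w_{M'}}$ then it also occurs in $\epsilon_\rho C_uC_{w_{M'}}$.
\end{proof}

\begin{example}
Let $n=3$, $x^M=x_{11}x_{22}x_{13}$, and $x^{M'}=x_{11}x_{22}x_{23}$. Then $w_M=231$, $w_{M'}=132$, and
\[ B_M=x_{13}(x_{11}x_{22}-x_{12}x_{21}),\qquad B_{M'}=x_{23}(x_{11}x_{22}-x_{12}x_{21}).\]
We have $f_1B_M=B_{M'}$, and accordingly $231\leq_L 132$.
\end{example}

\subsection{Unitriangular matrices}
Let $U$ be the group of upper unitriangular $n\times n$ matrices. Each $f_i$ preserves the ideal of $U$ in $\bC[x]$, so it acts on $\bC[U]$. We write $M^\circ$ for the part of $M$ strictly above the diagonal. The following result expresses the fact that orbit closures for the equioriented quiver of type $A$ have the same singularities as the corresponding Schubert varieties.

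\begin{thm}[{\cite{zel85, lus90, blm90}; see also \cite{bru06}}]\label{thm:res}
The dual canonical basis of $\bC[U]$ can be indexed as $\{b_\mm\}$, where $\mm$ runs over the strictly upper triangular matrices over $\bN$, so that the restriction of $B_M$ to $U$ is $b_{M^\circ}$ if $M$ is upper triangular, and is zero otherwise.
\end{thm}

Suppose that the entries of $\mm$ have sum at most $D$. We write $\mm^D$ for the matrix obtained from $\mm$ by filling in the diagonal so that the $b$-th column has sum $2D(n+1-b)$. Then $w_{\mm^D}\in\Sym_d$ with $d=Dn(n+1)$. The purpose of this steep diagonal is to remove the operators $e_i$ from Lemma \ref{lem:SW}.

\begin{lem}\label{lem:deriv}
Suppose that the entries of each of $\mm,\mm'$ have sum at most $D$. Then $w_{\mm^D}\leq_L w_{(\mm')^D}$ if and only if $b_{\mm'}$ occurs in $f_{i_l}\cdots f_{i_1}b_\mm$ for some $l\geq 0$ and $i_1,\ldots,i_l\in[n-1]$.
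\end{lem}
\begin{proof}
Let $M=\mm^D$, with row sums $\rho$. Note that $M_{aa}-M_{a+1,a+1}\geq D$ for $a\in[n-1]$. We first claim that
\[\delta_k(w_M)\leq\rho_1+\cdots+\rho_k \qquad\textnormal{for } k\in[n-1].\]
Each letter of $w_M$ contributes to one entry $(a,b)$ of $M$. Along a decreasing subsequence $b$ weakly increases and $a$ weakly decreases. As $M$ is upper triangular, such a subsequence meets at most one diagonal entry, and if it meets $(a,a)$ then it lies in the first $a$ rows. Now take a union of $k$ decreasing subsequences. If it meets all of $(1,1),\ldots,(k,k)$, then it lies in the first $k$ rows. Otherwise it has at most $M_{11}+\cdots+M_{kk}-D$ letters on the diagonal and at most $D$ letters off it. This proves the claim.

Suppose that some $B_{M''}$ occurs in $e_kB_M$. The first $k$ rows of $M''$ have total sum $\rho_1+\cdots+\rho_k+1$, and each row gives a decreasing subsequence of $w_{M''}$. Hence $\delta_k(w_{M''})>\delta_k(w_M)$, which contradicts Lemma \ref{lem:SW} and \eqref{eq:dom}. So $e_kB_M=0$ for all $k$, and $\cU(\gl_n)B_M$ is spanned by the elements $f_{i_l}\cdots f_{i_1}B_M$.

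An upper triangular matrix with given column sums is determined by its part above the diagonal. By Theorem \ref{thm:res}, the coefficient of $B_{(\mm')^D}$ in $f_{i_l}\cdots f_{i_1}B_M$ is therefore the coefficient of $b_{\mm'}$ in $f_{i_l}\cdots f_{i_1}b_\mm$. Now apply Lemma \ref{lem:SW}.
\end{proof}

\section{Wiring diagrams, chamber posets, and the left order}\label{sec:wiring}

In this section we compute the operators $f_i$ on monomials in chamber minors. The answer is the Derivative Lemma (Lemma \ref{lem:key}), and it turns Lemma \ref{lem:deriv} into a combinatorial rule.

\subsection{Notions for wiring diagrams}
A \emph{wiring diagram} is a sequence of swaps of adjacent entries which transforms $(1,2,\ldots,n)$ into $(n,\ldots,2,1)$, where each swap moves the larger entry to the left. We draw it with time going up and with the wires extended to infinity at both ends. The crossings cut the wires into \emph{edges}, and the wires cut the plane into \emph{chambers}. We identify a chamber with the set of wires on its left. Thus each gap in an intermediate sequence gives a chamber, namely the set of entries before that gap. The unbounded chambers are the \emph{initial} chambers $[k]$ and the \emph{final} chambers $[k+1,n]$ for $k\in[0,n]$.

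As in any arrangement of pseudolines, one can walk from any chamber $A$ to any chamber $A'$ by crossing edges so that each wire in $A\sd A'$ is crossed once and no other wire is crossed \cite[\S 4.2]{om99}. We call such a walk a \emph{geodesic}.

At the crossing of the wires $p<q$ there are four chambers, which we name by compass directions:
\[ W,\qquad S=W\cup\{p\},\qquad N=W\cup\{q\},\qquad E=W\cup\{p,q\}.\]
Each chamber that is not final is $S$ for exactly one crossing, called its \emph{top}. Each chamber that is not initial is $N$ for exactly one crossing, called its \emph{bottom}.

For $A\subset[n]$ let $\Delta_A$ be the minor of $(x_{ab})$ in the rows $A$ and the last $\#A$ columns, with $\Delta_\emptyset=1$. For $a<b<c$ outside a set $L$ we have the Pl\"ucker relation
\begin{equation}\label{eq:pl}
\Delta_{L\cup\{b\}}\Delta_{L\cup\{a,c\}}=\Delta_{L\cup\{a\}}\Delta_{L\cup\{b,c\}}+\Delta_{L\cup\{c\}}\Delta_{L\cup\{a,b\}}.
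\end{equation}
For the rest of this section we fix a wiring diagram. For an integer function $g$ on its nonempty chambers we set $\Delta^g=\prod_A\Delta_A^{g(A)}$. The \emph{type} of $g$ is the list of the sums $\sum_{\#A=k}g(A)$ for $k\in[n]$.

\begin{thm}\label{thm:cal}
The minors $\Delta_A$ of the nonempty chambers are algebraically independent \textnormal{\cite{bfz96}}. If $g\geq0$, then the restriction of $\Delta^g$ to $U$ belongs to the dual canonical basis \textnormal{(\cite{cal03}; see also \cite{kim12})}.
\end{thm}

For $g\geq 0$, define the matrix $M(g)$ by letting $x^{M(g)}$ be the product of the main diagonal terms of the minors in $\Delta^g$. This matrix is upper triangular. We set
\[ w(g)=w_{\mm^D},\qquad\textnormal{where } \mm=M(g)^\circ \textnormal{ and } D=\sum_A g(A)\cdot\#A.\]
Note that $D$ depends only on the type of $g$.

\begin{lem}\label{lem:index}
For $g\geq0$ the restriction of $\Delta^g$ to $U$ is $b_{M(g)^\circ}$. Different $g$ of the same type have different restrictions.
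\end{lem}
\begin{proof}
Consider the statistic $\sum_{a,b}ab\,M_{ab}$. By the rearrangement inequality, it is strictly larger on $M(g)$ than on any other term obtained by expanding $\Delta^g$. By the rank criterion for the Bruhat order, it weakly decreases from $M$ to $M'$ whenever $w_M\leq w_{M'}$. So \eqref{eq:B} shows that $B_{M(g)}$ has coefficient $1$ in $\Delta^g$. The first claim now follows from Theorems \ref{thm:res} and \ref{thm:cal}.

Under right multiplication by invertible lower triangular matrices, $\Delta^g$ transforms by a character that depends only on the type of $g$. Since the translates of $U$ by these matrices have dense union, $\Delta^g$ is determined by its type and its restriction to $U$.
\end{proof}

To each crossing we attach the Laurent monomial $t=\Delta_W\Delta_E/(\Delta_S\Delta_N)$. For $i\in[n-1]$ we also put $\tau_i=\Delta_{[i-1]}\Delta_{[i+1]}/\Delta_{[i]}^2$. For a chamber $A$ which is not final, we define
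\[ y_A=\begin{cases} \tau_i/t_{\textnormal{top of }A} & \textnormal{if } A=[i],\\ t_{\textnormal{bottom of }A}/t_{\textnormal{top of }A} & \textnormal{if $A$ is not initial}.\end{cases}\]
For an integer function $h$ on these chambers we write $y^h=\prod_A y_A^{h(A)}$, and we abbreviate $y^{\one_R}$ to $y^R$.

\begin{lem}\label{lem:y}
Each $y_A$ has type zero and exponents in $\{0,\pm1\}$. If $g$ and $g'$ have the same type, then $\Delta^{g'}=\Delta^gy^h$ for a unique $h$.
\end{lem}
\begin{proof}
After we cancel one factor $\Delta_A$, the numerator and the denominator of $y_A$ each consist of three minors, of sizes $\#A-1$, $\#A$, and $\#A+1$. This gives the first claim. The chamber $N$ at the top of $A$ has exponent $1$ in $y_A$, and all other chambers in $y_A$ begin earlier than $N$. Hence, working from the last crossing to the first, there is a unique way to clear all noninitial chambers from $\Delta^{g'-g}$ using the $y_A$. What remains has type zero and involves only initial chambers, so it equals $1$.
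\end{proof}

\subsection{Chamber posets and the left order}
Fix $i\in[n-1]$. We call the wires in $[i]$ \emph{low} and the other wires \emph{high}. An edge of the wire $p$ separates two chambers $A$ and $A\cup\{p\}$. We call the one that lies on the same side of $p$ as $[i]$ \emph{inner}, and the other one \emph{outer}.

\begin{defn}
Let $\leq_i$ be the preorder on chambers generated by the following relations.
\begin{enumerate}[label=\textbullet]
\item At each edge, the inner chamber is below the outer chamber.
\item At each crossing of two low wires or of two high wires, $N\leq_i S$.
\end{enumerate}
The \emph{chamber poset} $P_i$ is the set of chambers which contain $i$ but not $i+1$, ordered by $\leq_i$.
\end{defn}

Thus $P_i$ consists of the chambers between the wires $i$ and $i+1$ before they cross. Its only unbounded chamber is $[i]$. For a chamber $A$ let
\[\psi_i(A)=\sum_{a\in[i]-A}a+\sum_{a\in A-[i]}(n+1-a),\]
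so that $0\leq\psi_i(A)<n^2$.

\begin{lem}\label{lem:poset}
The relation $\leq_i$ is a partial order on which $\psi_i$ is strictly increasing, and $P_i$ is an ideal for it. If $A\sd[i]\subset A'\sd[i]$, then $A\leq_iA'$. In particular $[i]$ is the least element of $P_i$.
\end{lem}
\begin{proof}
Going down along a generating relation changes $A\sd[i]$ in one of three ways. It deletes an element, replaces a low element by a smaller one, or replaces a high element by a larger one. Each change decreases $\psi_i$, and none of them inserts $i$ or $i+1$. This proves the first sentence. If $A\sd[i]\subset A'\sd[i]$, then each step of a geodesic from $A$ to $A'$ goes from an inner chamber to an outer one.
\end{proof}

We can now state the rule.

\begin{thm}\label{thm:rule}
Let $g$ and $g'$ have the same type, and write $\Delta^{g'}=\Delta^gy^h$. Assume that $g(A)>n^2|h|$ for every nonempty chamber $A$. Then $w(g)\leq_L w(g')$ if and only if
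\[ h=h_1+\cdots+h_{n-1},\qquad\textnormal{where each $h_i$ is a $P_i$-partition}.\]
\end{thm}

We say that $h$ is \emph{decomposable} if it has such an expression. Note that $g'\geq0$ by Lemma \ref{lem:y}, so $w(g')$ is defined. The theorem comes from the following formula.

\begin{lem}[Derivative Lemma]\label{lem:key}
For every chamber $A$ we have $f_i\Delta_A=\Delta_A\sum_R y^R$, where $R$ runs over the ideals of $P_i$ that contain $A$. Consequently
\[ f_i\Delta^g=\sum_{R}\Big(\sum_{A\in R}g(A)\Big)\Delta^gy^R,\]
where $R$ runs over all nonempty ideals of $P_i$.
\end{lem}

For $A=[i]$ this is in substance the known path expansion behind the string cone inequalities \cite{gp00, bz01, gks20}. We need it for every chamber, and we give a complete proof in \ref{sec:keyproof}.

\begin{example}
Consider the wiring diagram
\[1234\to2134\to2143\to2413\to4213\to4231\to4321.\]
We write chambers without braces. Then $P_1=\{1\}$ and $P_3=\{123\}$. The poset $P_2$ has least element $12$, greatest element $24$, and two incomparable elements $2$ and $124$. We have
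\[ y_{12}=\frac{\Delta_1\Delta_{24}\Delta_{123}}{\Delta_2\Delta_{12}\Delta_{124}},\qquad y_2=\frac{\Delta_4\Delta_{12}}{\Delta_1\Delta_{24}},\qquad y_{124}=\frac{\Delta_{12}\Delta_{234}}{\Delta_{24}\Delta_{123}},\qquad y_{24}=\frac{\Delta_2\Delta_{34}\Delta_{124}}{\Delta_4\Delta_{12}\Delta_{234}}.\]
For $A=24$ and $A=2$, Lemma \ref{lem:key} reads
\[\Delta_{34}=\Delta_{24}\,y_{12}y_2y_{124}y_{24},\qquad \Delta_3=\Delta_2\,y_{12}y_2(1+y_{124}+y_{124}y_{24}).\]
Here the chamber posets are disjoint. So $h$ is decomposable if and only if $h\geq0$, $h(12)\geq h(2)\geq h(24)$, and $h(12)\geq h(124)\geq h(24)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:rule}, assuming Lemma \ref{lem:key}]
By Lemmas \ref{lem:deriv} and \ref{lem:index}, we have $w(g)\leq_L w(g')$ if and only if, after restriction to $U$, the basis element $\Delta^{g'}$ occurs in some $f_{i_l}\cdots f_{i_1}\Delta^g$.

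Give $x_{ab}$ the degree $b-a$. The dual canonical basis is homogeneous, and each $f_i$ lowers the degree by one. The monomial $y_A$ has degree $-1$ if $A$ is initial and degree $0$ otherwise. So only words of length $l=\sum_i h([i])$ matter. If this number is negative then both conditions of the theorem fail, so assume that $0\leq l\leq|h|$.

An ideal has at most $n^2$ elements. Thus for $k\leq l$ all the monomials $\Delta^gy^{R_1}\cdots y^{R_k}$ have positive exponents. By Lemma \ref{lem:key} and induction, $f_{i_l}\cdots f_{i_1}\Delta^g$ is a combination with strictly positive coefficients of the monomials $\Delta^gy^{R_1}\cdots y^{R_l}$, where $R_k$ runs over the nonempty ideals of $P_{i_k}$. By Lemma \ref{lem:index}, distinct monomials in this list restrict to distinct dual canonical basis elements. So by Lemma \ref{lem:y}, $\Delta^{g'}$ occurs for some word if and only if $h=\one_{R_1}+\cdots+\one_{R_l}$ for some nonempty ideals $R_k$ of chamber posets. Each such ideal contains exactly one initial chamber, so the number of terms in any expression of this form is automatically $l$. Hence the condition says precisely that $h$ is decomposable.
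\end{proof}

\subsection{Proof of the Derivative Lemma}\label{sec:keyproof}
The second formula follows from the first by the Leibniz rule. We prove the first in three steps.

\subsubsection*{\textbf{Step 1: routes.}}
Direct the low wires upward and the high wires downward. Then a traveler along any edge has the inner chamber on the right.

This directed graph has no cycles. Indeed, along a simple directed cycle the inner chambers would be all inside or all outside. Take a chamber inside the cycle. A geodesic from it to $[i]$ leaves the cycle by a step from an outer chamber to an inner one. A geodesic from it to $[i+1,n]$ leaves the cycle by a step from an inner chamber to an outer one. This is a contradiction.

We name the four edges at a crossing $SW$, $SE$, $NW$, $NE$ after the chambers they separate. The following table shows the order on the four chambers given by the generating relations at this crossing. It also lists certain \emph{passages} through the crossing, with their weights.
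\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}
\hline
\textnormal{wires } p<q&\textnormal{local order}&\textnormal{passages and weights}\\
\hline
\textnormal{both low}&E<N<S<W& SE\to NE: 1,\quad SE\to NW: t,\quad SW\to NW: 1\\
\textnormal{both high}&W<N<S<E& NW\to SW: 1,\quad NE\to SW: t,\quad NE\to SE: 1\\
p\textnormal{ low, }q\textnormal{ high}&S<W<N,\ S<E<N& (SW\textnormal{ or }NW)\to(SE\textnormal{ or }NE): t^{-1}\\
\hline
\end{array}
\]
Taking the set $Q$ of chambers on the right is a bijection from passages to nonempty proper ideals of the local order. The weight of a passage is $t^{\one_Q(N)-\one_Q(S)}$.

A \emph{route} is a directed path from the lowest edge of the wire $i$ to the lowest edge of the wire $i+1$ which uses only these passages. A route is a simple curve. We call the set $R$ of all chambers on its right its \emph{region}. Then $R$ is an ideal for $\leq_i$, and its only unbounded chamber is $[i]$. By the definition of $y_A$, the monomial $y^R$ is $\tau_i$ times the product of the weights along the route.

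Conversely, let $R$ be a nonempty ideal of $P_i$, and consider the edges separating $R$ from its complement. At each crossing there are either none of them, or two which form a passage. The only unbounded ones are the two unbounded edges of $[i]$. As there are no directed cycles, these edges form a single route, whose region is $R$.

\subsubsection*{\textbf{Step 2: three identities.}}
For a chamber $A$ put
\[\varphi(A)=\frac{f_i\Delta_A}{\Delta_A},\qquad \lambda(A)=\frac{\Delta_{A-\{i\}}}{\Delta_A},\qquad \nu(A)=\frac{\Delta_{A\cup\{i+1\}}}{\Delta_A},\]
with the conventions that $\lambda(A)=0$ if $i\notin A$ and $\nu(A)=0$ if $i+1\in A$. Note that $f_i\Delta_A$ is the minor obtained by replacing the row $i$ with the row $i+1$ if $A\in P_i$, and is zero otherwise. At each crossing we have
\begin{equation}\label{eq:rec}
\begin{array}{lll}
\lambda(N)=\lambda(S)+t\lambda(E),&\quad \nu(S)=\nu(N)+t\nu(W)&\quad\textnormal{if both wires are low},\\
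\lambda(S)=\lambda(N)+t\lambda(E),&\quad \nu(N)=\nu(S)+t\nu(W)&\quad\textnormal{if both wires are high},\\
t\lambda(E)=\lambda(S)+\lambda(N),&\quad t\nu(W)=\nu(S)+\nu(N)&\quad\textnormal{otherwise}.
\end{array}
\end{equation}
If $i\in W$, the identity for $\lambda$ is \eqref{eq:pl} for $L=W-\{i\}$ and the triple $\{i,p,q\}$, divided by $\Delta_S\Delta_N$. If $i\in\{p,q\}$, one term vanishes and the other two agree by the definition of $t$. If $i\notin E$, all terms vanish. The identity for $\nu$ is checked in the same way, using $L=W$ and the triple $\{i+1,p,q\}$ when $i+1\notin E$.

At an edge between the chambers $A$ and $A\cup\{p\}$ we have
\begin{equation}\label{eq:jump}
\varphi(\textnormal{inner chamber})-\varphi(\textnormal{outer chamber})=\lambda(A\cup\{p\})\,\nu(A).
\end{equation}
This is immediate from the definitions if $p\in\{i,i+1\}$. For other $p$, both sides vanish unless $A\in P_i$, and in that case it is \eqref{eq:pl} for $L=A-\{i\}$ and the triple $\{p,i,i+1\}$.

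\subsubsection*{\textbf{Step 3: summing over routes.}}
For an edge $\varepsilon$ between $A$ and $A\cup\{p\}$, put $\lambda(\varepsilon)=\lambda(A\cup\{p\})$ and $\nu(\varepsilon)=\nu(A)$. Compare \eqref{eq:rec} with the table in Step 1. The value of $\lambda$ on an edge leaving a crossing is the weighted sum of its values on the edges that can precede it in a passage. The value of $\nu$ on an edge entering a crossing is the weighted sum of its values on the edges that can follow it.

The edges coming from infinity are the lowest edges of the low wires and the highest edges of the high wires. On all of them $\lambda$ vanishes, except on the lowest edge of the wire $i$, where it is $\Delta_{[i-1]}/\Delta_{[i]}$. Likewise $\nu$ vanishes on all edges going to infinity, except on the lowest edge of the wire $i+1$, where it is $\Delta_{[i+1]}/\Delta_{[i]}$. The product of these two values is $\tau_i$. Since the graph is acyclic, we conclude that $\lambda(\varepsilon)\nu(\varepsilon)$ is the sum of $y^R$ over the regions of all routes through $\varepsilon$.

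Let $\varphi'(A)$ be the sum of $y^R$ over all regions containing $A$. We have just shown that $\varphi'$ satisfies \eqref{eq:jump}. Both $\varphi$ and $\varphi'$ vanish on the chamber $\emptyset$, so $\varphi=\varphi'$. Finally, if $A\notin P_i$ then $\varphi'(A)=0$, and by algebraic independence no region contains $A$. Together with Step 1, this shows that the regions are exactly the nonempty ideals of $P_i$. The Derivative Lemma is proved.

\section{Proof of the main theorem}\label{sec:proof}

Let $\Phi$ be a formula of size $r$. We number its occurrences of literals by $1,\ldots,r$, one clause after another. The formula is satisfiable exactly when one can choose an occurrence in each clause so that no two chosen literals are complementary.

We will build a wiring diagram with one chamber poset for each occurrence. The constraints on the choice will be imposed by the values of $h$ on a few chambers where these posets overlap. The posets also contain many other chambers, on which we want no constraint. We add auxiliary wires so that all those chambers lie in further chamber posets, whose $P$-partitions can absorb any small discrepancy.

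\subsection{The wiring diagram of a formula}
To the occurrence $j$ we attach a \emph{cable}, which is a pair of wires $p_j$ and $q_j=p_j+1$, where $p_{j+1}=p_j+2$. These $2r$ wires form the \emph{core}. Suppose that the cables $j_1<\cdots<j_s$ stand next to each other in this order. The \emph{move} on $J=\{j_1,\ldots,j_s\}$ reverses their order in two halves:
\[ p_{j_1}q_{j_1}\cdots p_{j_s}q_{j_s}\quad\longrightarrow\quad p_{j_1}\cdots p_{j_s}\,\big|\,q_{j_1}\cdots q_{j_s}\quad\longrightarrow\quad p_{j_s}q_{j_s}\cdots p_{j_1}q_{j_1}.\]
Each half only creates inversions, so it can be carried out by swaps of the allowed kind. The gap marked by a bar is the \emph{center} of the move. It lies between $p_j$ and $q_j$ if and only if $j\in J$. When $s=1$ the move involves no swaps, but it still has a center.

We perform the following moves, in this order.
\begin{enumerate}[label=(\alph*)]
\item For each occurrence $j$ of a variable in $\xi$ or $\eta$, the move on $\{j\}$.
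\item Moves on pairs of cables from different clauses, until the order of the clauses is reversed. Each such pair is moved exactly once.
\item For each clause, the move on the set of its occurrences.
\end{enumerate}
After that we swap $p_j$ and $q_j$ for every $j$. A move is called a \emph{test} if it is of kind (a) or (c), or if it is of kind (b) and its two literals are complementary. Let $J_1,\ldots,J_m$ be the tests in order of time.

Now we add the auxiliary wires. Put $K=2m+2$ and $n=2K+2r$. The wires $1,\ldots,K$ start to the left of the core. The core consists of the wires $K+1,\ldots,K+2r$. The wires $\overline{1},\ldots,\overline{K}$, where $\overline{b}=K+2r+b$, start to its right. By \emph{position $s$} we mean the arrangement
\[ \overline{1},\ldots,\overline{s},\quad 1,\ldots,K-s,\quad (\textnormal{core}),\quad \overline{s+1},\ldots,\overline{K},\quad K-s+1,\ldots,K.\]
Before any move, we pass from position $0$ to position $1$ by sliding $K$ to the far right and then $\overline{1}$ to the far left.

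Between the two halves of the $k$-th test we pass from position $2k-1$ to position $2k+1$, as follows. Write $a=a_k=K-2k$ and $b=\overline{2k}$. Slide the pair $(a,a+1)$ to the right, and the pair $(b,b+1)$ to the left, until they meet in the center of the test. There let them cross:
\[ a,\ a+1,\ b,\ b+1\quad\longrightarrow\quad a,\ b\ \big|\ a+1,\ b+1\quad\longrightarrow\quad b,\ b+1,\ a,\ a+1.\]
Then slide the two pairs onward to their places in position $2k+1$. We let $V_k$ be the chamber marked by the bar. Thus
\begin{equation}\label{eq:V}
V_k=[a_k]\cup\{\textnormal{core wires to the left of the center of the $k$-th test}\}\cup\{\overline{1},\ldots,\overline{2k}\}.
\end{equation}
At all other times the auxiliary wires stand still. Every swap so far has moved the larger wire to the left. After all the $p_j$ and $q_j$ have been swapped, we complete the sequence to a wiring diagram in any way.

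Let $I=\{1,3,\ldots,K-1\}\cup\{\overline{1},\overline{3},\ldots,\overline{K-1}\}$. We call a chamber \emph{free} if it lies in $P_i$ for some $i\in I$.

\begin{lem}\label{lem:gadget}
The diagram has the following properties.
\begin{enumerate}
\item The chambers $[p_j]$ and $V_k$ are not free. We have $V_k\in P_{p_j}$ if and only if $j\in J_k$, and $V_k\in P_{a_{k'}}$ if and only if $k=k'$.
\item Every chamber of $P_{p_j}$ other than $[p_j]$ and the $V_k$ is free.
\item If $j\in J_k\cap J_{k'}$ and $k\leq k'$, then $V_k\leq_{p_j}V_{k'}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is read off from \eqref{eq:V}.

For (2), note that a chamber of $P_{p_j}$ is a gap between $p_j$ and $q_j$ at some moment before these wires cross. While $K$ is still to the left of this gap, the chamber is $[p_j]$. From then until position $1$ is reached, the chamber lies in $P_{K-1}$. In an odd position $s$ it lies in $P_{K-s}$, and $K-s\in I$.

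It remains to consider the passage from position $2k-1$ to position $2k+1$. At such a moment the auxiliary wires in the chamber form a set $[a']\cup\{\overline{1},\ldots,\overline{b'}\}$ with $|a'-a_k|\leq1$ and $|b'-2k|\leq1$. If $a'$ or $b'$ is odd, the chamber is free. Otherwise the gap lies inside both of the sliding pairs. This happens only while these pairs are crossing each other, and then the chamber is $V_k$.

For (3) we may assume that $k<k'$. Any wire in $V_k\sd[p_j]$ has crossed $p_j$ or $q_j$ by the time $V_k$ appears. At the end of the $k$-th test the wires $p_j$ and $q_j$ are adjacent again, so by then this wire has crossed both of them. Two wires cross only once, so the wire also belongs to $V_{k'}\sd[p_j]$. Now apply Lemma \ref{lem:poset}.
\end{proof}

Let $\alpha$ and $\beta$ be truth assignments to $\xi$ and $\eta$. If $J_k=\{j\}$ is of kind (a), let $\kappa_k\in\{0,1\}$ be the truth value of the literal $j$. For all other tests let $\kappa_k=1$. Let $O_k$ be the ideal of $P_{a_k}$ consisting of the chambers strictly below $V_k$. We define
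\begin{equation}\label{eq:h}
h=\sum_{j=1}^r\one_{\{[p_j]\}}+\sum_{k=1}^m\kappa_k\one_{\{V_k\}}+\sum_{k\textnormal{ of kind (a), (b)}}\one_{O_k}+r\sum_{i\in I}(n^2-\psi_i)\one_{P_i}.
\end{equation}
By Lemma \ref{lem:gadget}(1) we have $h(V_k)=\kappa_k$. The chamber $[i]$ lies in no chamber poset other than $P_i$. Hence $h([i])=0$ unless $i\in I$, or $i=p_j$ for some $j$, or $i=a_k$ for a test of kind (a) or (b).

\begin{example}
Let $\Phi=(\zeta_1)\wedge(\neg\zeta_1)$. The tests are $J_1=\{1,2\}$, $J_2=\{1\}$, and $J_3=\{2\}$. So $K=8$, $n=20$, $p_1=9$, and $p_2=11$. We have
\[V_1=[6]\cup\{9,11\}\cup[13,14],\quad V_2=[4]\cup\{9,11,12\}\cup[13,16],\quad V_3=[2]\cup\{11\}\cup[13,18],\]
and $h=1$ on each of these chambers. A decomposition of $h$ would need $h_9(V_2)=1$ and $h_{11}(V_3)=1$. As $V_1\leq_9V_2$ and $V_1\leq_{11}V_3$, this would give $h(V_1)\geq2$. So $h$ is not decomposable.
\end{example}

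\subsection{Decomposable implies satisfiable}\label{sec:no}
Suppose that $h=\sum_ih_i$, where $h_i$ is a $P_i$-partition. Since $[i]$ is the least element of $P_i$, we have $h_i=0$ whenever $h([i])=0$.

Let $J_k$ be the test of kind (c) for some clause. Since $h(V_k)=1$, some $h_i$ is nonzero on $V_k$. By Lemma \ref{lem:gadget}(1), this $i$ is not in $I$, and it is not $a_{k'}$ for a test of kind (a) or (b). So $i=p_j$ for some $j\in J_k$. We choose this occurrence $j$ in the clause. All other tests containing $j$ come earlier. Thus Lemma \ref{lem:gadget}(3) gives $h_{p_j}(V_{k'})\geq1$ for every test $J_{k'}$ containing $j$.

It follows that each test $J_{k'}$ contains at most $h(V_{k'})=\kappa_{k'}$ chosen occurrences. For tests of kind (a), this says that every chosen literal in the variables $\xi,\eta$ is true under $(\alpha,\beta)$. For tests of kind (b), it says that no two chosen literals are complementary. So we can assign values to $\zeta$ which make all chosen literals true, and then $\Phi$ is satisfied.

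\subsection{Satisfiable implies decomposable}\label{sec:yes}
Suppose that $(\alpha,\beta)$ extends to a satisfying assignment, and choose one true occurrence in each clause. Let $c_k$ be the number of chosen occurrences in $J_k$. Then $c_k\leq\kappa_k\leq1$ for every test, and $c_k=\kappa_k$ for tests of kind (c). We set
\[ h_{p_j}=\begin{cases}\one_{P_{p_j}}&\textnormal{if $j$ is chosen},\\ \one_{\{[p_j]\}}&\textnormal{otherwise},\end{cases}\qquad\qquad h_{a_k}=\one_{O_k}+(\kappa_k-c_k)\one_{\{V_k\}},\]
where the second formula is used for the tests of kinds (a) and (b). Each of these functions is the indicator function of an ideal.

For a free chamber $A$, let $\sigma(A)$ be the number of chosen $j$ with $A\in P_{p_j}$. Put $\sigma=0$ on all other chambers. Then $0\leq\sigma\leq r$, and by Lemma \ref{lem:gadget}(1) and (2) we have
\[ h-\sum_jh_{p_j}-\sum_{k\textnormal{ of kind (a), (b)}}h_{a_k}=r\sum_{i\in I}(n^2-\psi_i)\one_{P_i}-\sigma.\]
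Assign each free chamber to one $i\in I$ whose poset contains it. This splits $\sigma$ as $\sum_{i\in I}\sigma_i$, where $\sigma_i$ is supported on $P_i$ and $0\leq\sigma_i\leq r$. For $i\in I$ we set
\[h_i=r(n^2-\psi_i)\one_{P_i}-\sigma_i.\]
The integer function $n^2-\psi_i$ is positive and strictly order-reversing by Lemma \ref{lem:poset}. So $h_i$ is a $P_i$-partition. Taking all remaining $h_i$ to be zero, we obtain a decomposition of $h$.

\subsection{The permutations}
We now finish the proof of Theorem \ref{thm:main}. The wiring diagram depends only on $\Phi$. The assignments enter \eqref{eq:h} only through the terms $\kappa_k\one_{\{V_k\}}$ of kind (a). So we can write $h=h^\alpha+h^\beta$, where $h^\alpha$ is the sum of these terms over the occurrences of variables in $\xi$. Then $h^\alpha$ depends only on $(\Phi,\alpha)$, $h^\beta$ depends only on $(\Phi,\beta)$, and both are nonnegative.

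Let $H$ be the value of $|h|$ when every $\kappa_k$ is replaced by $1$. Let $g$ be the constant function $(n^2+1)H+1$, and define $g_\alpha$ and $g'_\beta$ by
\[\Delta^{g_\alpha}=\Delta^gy^{-h^\alpha},\qquad \Delta^{g'_\beta}=\Delta^gy^{h^\beta}.\]
By Lemma \ref{lem:y}, these functions all have the same type, and all their values exceed $n^2H$. Hence the permutations
\[v_\alpha=w(g_\alpha),\qquad w_\beta=w(g'_\beta)\]
lie in a single group $\Sym_d$. Since $\Delta^{g'_\beta}=\Delta^{g_\alpha}y^h$, Theorem \ref{thm:rule} shows that $v_\alpha\leq_Lw_\beta$ if and only if $h$ is decomposable. By \ref{sec:no} and \ref{sec:yes}, this holds if and only if $(\alpha,\beta)$ extends to an assignment satisfying $\Phi$.

Finally, $m$ and $n$ are $O(r^2)$, and there are at most $n^2$ chambers. So $H$, the degree $D$ of $\Delta^g$, and $d=Dn(n+1)$ are bounded by polynomials in $r$. The diagram, the orders $\leq_i$, the exponents of the $y_A$, and the permutations $w(\cdot)$ can all be computed directly from their definitions in polynomial time. Theorem \ref{thm:main} is proved.

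\section{Tableau criteria and primitive ideals}\label{sec:cor}

\subsection{Comparing two cells}
For each $d$ let $\lambda_d$ be the antidominant weight of $\mathfrak{sl}_d$ in the dot orbit of $0$. For $w\in\Sym_d$ let $L(w)$ be the simple module of highest weight $w\cdot\lambda_d$.

\begin{cor}\label{cor:np}
Each of the following problems is NP-hard under many-one reductions, where $d$ is part of the input.
\begin{enumerate}
\item Given $v,w\in\Sym_d$, decide whether $v\leq_Lw$. The same holds for $\extS{d}$ and for the Weyl groups of types $B_d$ and $D_d$.
\item Given two standard Young tableaux of size $d$, decide whether the first labels a left cell of $\Sym_d$ below that of the second.
\item Given two tabloids of size $d$, decide the same question for the left cells of $\extS{d}$.
\item Given $v,w\in\Sym_d$, decide whether $\Ann L(w)\subset\Ann L(v)$ in $\cU(\mathfrak{sl}_d)$.
\end{enumerate}
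\end{cor}
\begin{proof}
Theorem \ref{thm:main} with $\xi$ and $\eta$ empty reduces satisfiability to the first problem. For the other groups in (1), the left order restricts to that of $\Sym_d$, as recalled in Section \ref{sec:main}. The recording tableau of $w\in\Sym_d$ is computed in polynomial time, and it is also the tabloid that the affine matrix-ball construction attaches to the left cell of $w$ in $\extS{d}$ \cite{cpy18}. This gives (2) and (3). By \cite{jos79, vog80} and the Kazhdan-Lusztig conjecture, $\Ann L(w)\subset\Ann L(v)$ if and only if $v\leq_Lw$, which gives (4).
\end{proof}

Labeling affine left cells by a shape and a sign insertion word, as in \cite{kp20}, does not help, since this label is also computed from $w\in\Sym_d$ in polynomial time.

\subsection{Criteria by inequalities}
Call a list of functions $s_1,\ldots,s_T\colon\Sym_d\to\bR$ a \emph{criterion} for a preorder $\preceq$ if
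\[v\preceq w\quad\Longleftrightarrow\quad s_t(v)\leq s_t(w)\textnormal{ for all } t\in[T].\]
We impose no condition on how the functions are defined or computed. The two-sided order has a criterion of length $d$, the Bruhat order has one of length $d^2$, and the chain order has one of length $d^3$.

\begin{cor}\label{cor:dim}
There is a constant $c>0$ such that, for all sufficiently large $d$, every criterion for the left order of $\Sym_d$ has length at least $2^{d^c}$. The same holds for $\extS{d}$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:main} to
\[\Phi=(\zeta_1\vee\cdots\vee\zeta_k)\wedge\bigwedge_{j=1}^k\big((\neg\zeta_j\vee\xi_j\vee\eta_j)\wedge(\neg\zeta_j\vee\neg\xi_j\vee\neg\eta_j)\big).\]
We obtain permutations $v_\alpha,w_\beta$ for $\alpha,\beta\in\{0,1\}^k$ such that $v_\alpha\leq_Lw_\beta$ if and only if $\alpha\neq\beta$. They lie in a symmetric group on polynomially many letters in $k$, and hence in every larger one, with the same order relations.

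Take a criterion. For each $\alpha$ it contains a function $s$ with $s(v_\alpha)>s(w_\alpha)$. If the same $s$ served for $\alpha\neq\beta$, we would have
\[s(v_\alpha)>s(w_\alpha)\geq s(v_\beta)>s(w_\beta)\geq s(v_\alpha),\]
which is absurd. So the criterion has length at least $2^k$, and for large $d$ we may take $k\geq d^c$. A criterion for $\extS{d}$ restricts to one for $\Sym_d$.
\end{proof}

In particular, adding polynomially many new statistics to the chain order can never produce the left order for large $d$.

\begin{rmk}
By Corollary \ref{cor:np}, the relation $v\not\leq_Lw$ has no efficiently checkable witnesses unless $\mathrm{NP}=\mathrm{coNP}$. Our results leave open whether the relation $v\leq_Lw$ has such witnesses, that is, whether the left order lies in NP. In the range covered by Theorem \ref{thm:rule} it does, and the witnesses are the tuples of $P_i$-partitions.
\end{rmk}

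\end{document}
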